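\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,a4,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\cgot}{\mathfrak{c}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\sgot}{\mathfrak{s}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\zgot}{\mathfrak{z}}
\newcommand{\Xgot}{\mathfrak{X}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}

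\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tB}{\widetilde{\B}}
\newcommand{\tPbb}{\widetilde{\Pbb}}
\newcommand{\tFcal}{\widetilde{\Fcal}}
\newcommand{\tXgot}{\tilde{\Xgot}}
\newcommand{\tagot}{\tilde{\agot}}
\newcommand{\tggot}{\tilde{\ggot}}
\newcommand{\tkgot}{\tilde{\kgot}}
\newcommand{\tngot}{\tilde{\ngot}}
\newcommand{\tpgot}{\tilde{\pgot}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\tbeta}{\tilde{\beta}}
\newcommand{\tgamma}{\tilde{\gamma}}

\begin{document}

\title{Moment cones of isotropy representations : an elementary proof of the inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Paradan described by Schubert calculus the projections of isotropy orbits for an embedding of symmetric spaces. We give a short proof of his theorem, including the admissibility, multiplicity one and trace conditions. It rests on the first and second derivative tests at the minimum of a distance function on a compact orbit. No convexity theorem, stratification or geometric invariant theory is used.
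\end{abstract}

\tableofcontents

\section{Introduction}

An embedding $G/K\hookrightarrow \tG/\tK$ of symmetric spaces of non-compact type induces an orthogonal projection $\pi:\tpgot\to\pgot$ between the isotropy representations. We want to know which $K$-orbits occur in the projection of a $\tK$-orbit. Once the orbits are labelled by Weyl chambers $\agot_+$ and $\tagot_+$, this means describing the cone
$$
\Pi_{\pgot}(\tK,K)=\left\{(\txi,\xi)\in \tagot_+\times\agot_+ ;\ K\xi\subset \pi\big(\tK\txi\big)\right\}.
$$

For adjoint orbits of compact groups the question goes back to Horn \cite{Horn}. Complete lists of inequalities were found by Klyachko \cite{Klyachko} and Berenstein-Sjamaar \cite{BS}, and were shortened by Belkale \cite{Belkale}, Belkale-Kumar \cite{BK} and Ressayre \cite{Ressayre}. For symmetric spaces, O'Shea and Sjamaar \cite{OSS} showed that $\Pi_{\pgot}(\tK,K)$ is a linear section of the cone of the compact dual groups, and Kapovich-Leeb-Millson \cite{KLM} treated the case $\tG=G^s$ with Schubert calculus modulo $2$. Paradan \cite{P2} then obtained, for general embeddings, a list of inequalities subject to three conditions: admissibility, an intersection number equal to one, and an identity between traces.

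We give here a direct proof of Paradan's theorem. The idea is to take the shortest vector of $\xi+\pi(\tK\txi)$ and to call it $-\gamma$. The minimizer determines two Schubert varieties passing through $\gamma$. The second derivative test shows that they are transverse at $\gamma$, which gives the trace identity. The Cauchy-Schwarz inequality shows that they meet nowhere else, so their intersection number is one. Finally, a dimension count shows that $\gamma$ is admissible at points where a generic segment has just left the cone.

\subsection{Real reductive groups}\label{sec:setting}

Let $G\subset\tG\subset {\rm GL}(n,\R)$ be closed connected subgroups, stable under the transposition $X\mapsto X^{\sf T}$. Every object attached below to $G$ has a counterpart for $\tG$, written with a tilde. Let $K=G\cap {\rm SO}(n)$, and let $\ggot=\kgot\oplus\pgot$ be the decomposition into antisymmetric and symmetric matrices. As in \cite{P2}, it is part of the setting that $\ugot=\kgot\oplus i\pgot$ is the Lie algebra of a compact connected group $U$. We realize $U$ in ${\rm U}(n)$ and its complexification $U_\C$ in ${\rm GL}(n,\C)$, and we write $\sigma$ for complex conjugation.

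The adjoint action of a unitary matrix is written $uX$, and the scalar product is $(X,Y)={\rm Re}\,\tr(XY^*)$. If $x$ is Hermitian, then $\ad(x)$ is symmetric. For a subspace $E$ stable under $\ad(x)$, we denote the eigenspaces by $E^{x=a}$ and we put
$$
E^{x>0}=\bigoplus_{a>0}E^{x=a},\qquad \tr_x(E^{x>0})=\sum_{a>0}a\,\dim E^{x=a}.
$$
The spaces $E^{x<0}$ and $E^{x\leq 0}$ are defined likewise.

Write $\tggot=\ggot\oplus\qgot$ with $\qgot$ orthogonal to $\ggot$. The space $\qgot$ is stable under transposition and under $\ad(\ggot)$. Hence the orthogonal projection $\pi:\tggot_\C\to\ggot_\C$ commutes with transposition, with $\ad(\ggot)$ and with $K$.

Fix maximal abelian subspaces $\agot\subset\tagot$ of $\pgot\subset\tpgot$, and closed Weyl chambers $\agot_+$, $\tagot_+$. Let $W_\agot$ be the restricted Weyl group, $w_0$ its longest element, and $\ngot\subset\ggot$ the sum of the positive restricted root spaces. An element of $\pgot$ is {\em regular} if it is $K$-conjugate to an interior point of $\agot_+$. We use the following basic facts (see \cite{Knapp}, Chapters VI and VII).
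\begin{itemize}
\item Each $K$-orbit in $\pgot$ meets $\agot_+$ exactly once, and $K\xi\cap\agot=W_\agot\xi$ for $\xi\in\agot$.
\item If $\xi\in\agot_+$ is regular, then $\ggot^{\xi>0}=\ngot$, the space $\ggot^{\xi=0}$ is the centralizer of $\agot$ in $\ggot$, and $\ggot^{\xi=0}\cap\pgot=\agot$. Moreover $\pgot=\agot\oplus[\kgot,\xi]$, the sum being orthogonal.
\end{itemize}

\subsection{Description of the main result}

\subsubsection{Admissible elements}

Denote by $\Sigma(\tggot/\ggot)$ the set of non-zero weights of $\agot$ in $\qgot\simeq\tggot/\ggot$, and by $\qgot_\alpha$ the weight spaces. Following \cite{P2}, we call $\gamma\in\agot$ {\em rational} when $\ad(\gamma)$ has rational eigenvalues on $\tggot$, and {\em antidominant} when $\gamma\in-\agot_+$. The {\em admissible} elements are the rational ones that satisfy condition $a)$ below, where $\gamma^\perp\subset\agot^*$ is the annihilator of $\gamma$.

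\subsubsection{Schubert calculus}

Take a maximal torus $T\subset U$ containing $\exp(i\agot)$, and a Borel subgroup $\B\supset T$ of $U_\C$ whose roots are non-negative on $\agot_+$. Thus $\B=\exp(\ngot_\C)\,\B_0$, where $\B_0$ is the centralizer of $\agot$ in $\B$. For $y\in i\ugot$, let $\Pbb_y\subset U_\C$ be the parabolic subgroup with Lie algebra $\ggot_\C^{y\leq 0}$. Each $\gamma\in\agot$ gives an embedding of flag varieties
$$
\iota:\Fcal_\gamma=U_\C/\Pbb_\gamma\hookrightarrow \tFcal_\gamma=\tU_\C/\tPbb_\gamma .
$$
For $w\in W_\agot/W_\agot^\gamma$ and $\tw\in W_{\tagot}/W_{\tagot}^\gamma$, where the exponent denotes the stabilizer, we have the Schubert varieties $\Xgot_{w,\gamma}=\overline{\B[w]}\subset\Fcal_\gamma$ and $\tXgot_{\tw,\gamma}=\overline{\tB[\tw]}\subset\tFcal_\gamma$. The cohomology class of a subvariety $Y$ is written $[Y]$.

\subsubsection{Main result}

\begin{theorem}[Paradan]\label{theo:main}
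A point $(\txi,\xi)\in\tagot_+\times\agot_+$ satisfies $K\xi\subset\pi(\tK\txi)$ if and only if
$$
(\txi,\tw\gamma)\geq(\xi,w_0w\gamma)
$$
whenever $\gamma\in\agot$ is rational and antidominant, $(w,\tw)\in W_\agot/W_\agot^\gamma\times W_{\tagot}/W_{\tagot}^\gamma$, and
\begin{enumerate}
\item[a)] ${\rm Vect}\big(\Sigma(\tggot/\ggot)\cap\gamma^\perp\big)={\rm Vect}\big(\Sigma(\tggot/\ggot)\big)\cap\gamma^\perp$,
\item[b)] $[\Xgot_{w,\gamma}]\cdot\iota^*[\tXgot_{\tw,\gamma}]=[pt]$ in $H^*(\Fcal_\gamma,\Z)$,
\item[c)] $\tr_{w\gamma}(\ngot^{w\gamma>0})+\tr_{\tw\gamma}(\tngot^{\tw\gamma>0})=\tr_\gamma(\tggot^{\gamma>0})$.
\end{enumerate}
The same equivalence is true with $b)$ relaxed to
\begin{enumerate}
\item[b')] $[\Xgot_{w,\gamma}]\cdot\iota^*[\tXgot_{\tw,\gamma}]=\ell\,[pt]$ for some $\ell\geq 1$.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite[\S 1.2]{P2}. It is stated there under the assumption that every ideal of $\tggot$ contained in $\ggot$ is central. We will not need this assumption.

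\subsection{Levi-movability}

When $G$ is embedded diagonally in $\tG=G^s$, $s\geq 2$, the set $\Sigma(\tggot/\ggot)$ is the restricted root system, and \cite{P2} also expresses the result with the product $\odot_0$ of \cite{BK}. For $\gamma$ antidominant, the relation $[\Xgot_{v_1,\gamma}]\odot_0\cdots\odot_0[\Xgot_{v_d,\gamma}]=[pt]$ means that the cup product of these classes is $[pt]$ and that $(v_1,\ldots,v_d)$ is {\em Levi-movable}: for generic $l_1,\ldots,l_d$ in the centralizer of $\gamma$ in $U_\C$, the cells $l_jv_j^{-1}\B[v_j]$ are transverse at $[e]$. Our proof gives this version as well.

\begin{corollary}[Paradan]\label{coro:levi}
For $\xi_0,\ldots,\xi_s\in\agot_+$, the inclusion $K\xi_0\subset\sum_{j=1}^sK\xi_j$ holds if and only if $\sum_{j=1}^s(\xi_j,w_j\gamma)\geq(\xi_0,w_0w\gamma)$ for all admissible antidominant $\gamma$ and all $w,w_1,\ldots,w_s\in W_\agot/W_\agot^\gamma$ such that
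$$
[\Xgot_{w,\gamma}]\odot_0[\Xgot_{w_1,\gamma}]\odot_0\cdots\odot_0[\Xgot_{w_s,\gamma}]=[pt].
$$
\end{corollary}

For non-central $\gamma$, condition $a)$ says here that exactly one simple restricted root is non-zero on $\gamma$. Equivalently, $\Pbb_\gamma$ is maximal among the proper $\sigma$-stable parabolic subgroups, which is the wording of \cite[Theorem 1.1]{P2}.

\subsection{Comparison with earlier proofs}

In \cite{P2}, Theorem \ref{theo:main} is deduced from the description of real moment polytopes by Ressayre's pairs \cite{P1}, which extends \cite{Ressayre,P0}. That description uses the non-abelian convexity theorem, the Kirwan-Ness stratification of a non-compact K\"ahler manifold, and a study of the real points of the strata. The deduction then requires a computation of generic stabilizers and Kleiman's transversality theorem. The stratification is still the main tool in the recent monograph \cite{P3}. Those methods apply to general K\"ahler Hamiltonian manifolds with involution, whereas we treat only the cone $\Pi_\pgot(\tK,K)$.

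The proof below uses none of these results. Beyond basic Lie theory, it needs only the two elementary properties of cycle classes stated in \S \ref{sec:orbits}. The convexity of $\Pi_\pgot(\tK,K)$ and the O'Shea-Sjamaar theorem for this cone are consequences (Remark \ref{rem:OSS}).

Several of the ingredients have a history.
\begin{itemize}
\item Section \ref{sec:height} is classical. Lemma \ref{lem:height} is the Hersch-Zwahlen inequality for a general flag variety, and its use in proving necessity is standard: see \cite{Fulton00}, and \cite{DKV} for the flow used in its proof.
\item Obtaining $\gamma$ from a minimum of the norm of the moment map is the idea of Kirwan \cite{Kirwan} and Ness \cite{Ness}. It is also the starting point of \cite{P0,P1}.
\item That multiplicity one reflects the uniqueness of an optimal destabilizing direction was seen by Belkale and Woodward (see \cite{Belkale,Fulton00}), and is used in \cite{BK,KLM,Ressayre}. Our Cauchy-Schwarz step is that uniqueness argument, in the easy case of a critical point.
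\item Second order computations go back to Horn \cite{Horn} and Heckman \cite{Heckman}. The work closest in method is that of Vergne and Walter \cite{VW}. Starting from a facet of the moment cone of a unitary representation, they obtain admissibility from a first order condition, and an analogue of (\ref{eq:splitting}) from the Hessian. They take the convexity theorem as known and do not address multiplicity one.
\end{itemize}

The simplification comes from two observations. First, the intersection number can be read from the single real configuration given by the minimum, because there the {\em closed} Schubert varieties meet once and transversally. Nothing has to be known about generic configurations, so the stratification is not needed. Second, $\gamma$ is given by one of finitely many linear formulas (Lemma \ref{lem:linear}), which gives admissibility without any prior knowledge of the facets.

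\section{Height functions on Schubert varieties}\label{sec:height}

\subsection{Flag varieties as adjoint orbits}\label{sec:orbits}

For $\gamma\in\agot$, we identify $\Fcal_\gamma$ with the orbit $U\gamma\subset i\ugot$ by $[u]\mapsto u\gamma$, $u\in U$. The resulting action of $U_\C$ on $U\gamma$ is written $g\ast y$. It extends the adjoint action of $U$, and the stabilizer of any point $y$ is $\Pbb_y$. Hence it depends only on the orbit and not on the base point $\gamma$. The map $\iota$ becomes the inclusion $U\gamma\subset\tU\gamma$.

For any $\gamma\in\agot$ and $\tgamma\in\tagot$, put
$$
\Xgot_\gamma=\overline{\B\ast\gamma}\subset U\gamma,\qquad \tXgot_{\tgamma}=\overline{\tB\ast\tgamma}\subset\tU\tgamma .
$$
Since $\B_0$ fixes $\gamma$, we have $\B\ast\gamma=\exp(\ngot_\C)\ast\gamma$. This orbit is smooth and open in $\Xgot_\gamma$. Under the identification $\T_\gamma\Fcal_\gamma=\ggot_\C/\ggot_\C^{\gamma\leq0}\simeq\ggot_\C^{\gamma>0}$, we get
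\begin{equation}\label{eq:tangent}
\T_\gamma\Xgot_\gamma=\ngot_\C^{\gamma>0}.
\end{equation}

Let $Y\subset\Fcal_\gamma$ and $Y'\subset\tFcal_\gamma$ be irreducible closed subvarieties, and let $\tu\in\tU$. As $\tU$ is connected, $\tu Y'$ has the same class as $Y'$. We will use two standard facts (see \cite{Fulton-IT}, Chapters 8 and 19).
\begin{enumerate}
\item[(I$_0$)] If $Y\cap\tu Y'$ is empty, then $[Y]\cdot\iota^*[Y']=0$.
\item[(I$_1$)] If $Y\cap\tu Y'$ is a single point $y$, smooth on both varieties, and if $\T_yY\oplus\T_y(\tu Y')=\T_y\tFcal_\gamma$, then $[Y]\cdot\iota^*[Y']=[pt]$.
\end{enumerate}

\subsection{A symmetric form of the main theorem}

We will work with the set
$$
\Delta=\left\{(\txi,\xi)\in\tagot_+\times\agot_+;\ 0\in\xi+\pi(\tK\txi)\right\}.
$$
By a {\em pair} we mean an element $(\tgamma,\gamma)\in\tagot\times\agot$ with $\gamma\in\tK\tgamma$. A pair defines the linear form $L_{\tgamma,\gamma}(\txi,\xi)=(\txi,\tgamma)+(\xi,\gamma)$, and two subvarieties $\Xgot_\gamma$, $\tXgot_{\tgamma}$ of $\tFcal_\gamma$. Consider the subspaces
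$$
\zgot=\bigcap_{\alpha\in\Sigma(\tggot/\ggot)}\ker\alpha\quad\subset\quad \sgot_\gamma=\bigcap_{\alpha\in\Sigma(\tggot/\ggot)\cap\gamma^\perp}\ker\alpha\quad\subset\quad\agot,
$$
and the following conditions on a pair:
\begin{enumerate}
\item[(A)] $\dim\sgot_\gamma\leq\dim\zgot+1$,
\item[(B)] $[\Xgot_\gamma]\cdot\iota^*[\tXgot_{\tgamma}]=[pt]$,
\item[(C)] $\tr_\gamma(\ngot^{\gamma>0})+\tr_{\tgamma}(\tngot^{\tgamma>0})=\tr_\gamma(\tggot^{\gamma>0})$.
\end{enumerate}

\begin{theorem}\label{theo:symmetric}
\begin{enumerate}
\item If a pair satisfies $[\Xgot_\gamma]\cdot\iota^*[\tXgot_{\tgamma}]\neq0$, then $L_{\tgamma,\gamma}\geq0$ on $\Delta$.
\item If $p\in\tagot_+\times\agot_+$ is not in $\Delta$, then $L_{\tgamma,\gamma}(p)<0$ for some pair satisfying {\rm (A)}, {\rm (B)} and {\rm (C)}, with $\gamma$ rational.
\end{enumerate}
\end{theorem}

Let us check that this implies both versions of Theorem \ref{theo:main}. Taking annihilators, condition $a)$ reads $\sgot_\gamma=\zgot+\R\gamma$. This is equivalent to (A), because $\sgot_\gamma=\zgot$ if $\gamma\in\zgot$, and $\sgot_\gamma\supset\zgot\oplus\R\gamma$ otherwise. The pairs are exactly the elements $(\tw\gamma,w\gamma)$ with $\gamma$ antidominant, and we have $\Xgot_{w\gamma}=\Xgot_{w,\gamma}$ and $\tXgot_{\tw\gamma}=\tXgot_{\tw,\gamma}$. Rationality, condition $a)$ and the number $\tr_\gamma(\tggot^{\gamma>0})$ are invariant under $W_\agot$. So (A), (B), (C) for the pair $(\tw\gamma,w\gamma)$ are conditions $a)$, $b)$, $c)$. Finally, $K\xi\subset\pi(\tK\txi)$ if and only if $(\txi,-w_0\xi)\in\Delta$, and
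$$
L_{\tw\gamma,w\gamma}(\txi,-w_0\xi)=(\txi,\tw\gamma)-(\xi,w_0w\gamma).
$$

\subsection{Necessity of the inequalities}

\begin{lemma}\label{lem:height}
If $\xi\in\agot_+$ and $\gamma\in\agot$, then $(\xi,y)\leq(\xi,\gamma)$ for all $y\in\Xgot_\gamma$.
\end{lemma}

{\em Proof :} We first show that the function $(\xi,\cdot)$ is non-decreasing along the flow $e^{-t\xi}\ast y$ on $U\gamma$. Given $y\in U\gamma$, write $\xi=\sum_a\xi_a$ with $\xi_a\in\ggot_\C^{y=a}$. Since $\xi_a^*=\xi_{-a}$, the element $Z=\sum_{a>0}(\xi_a-\xi_{-a})$ lies in $\ugot$. Moreover $\xi-Z$ lies in the Lie algebra of the stabilizer $\Pbb_y$. The velocity of the flow at $y$ is therefore $[-Z,y]=\sum_a|a|\,\xi_a$, and its scalar product with $\xi$ is $\sum_a|a|\,\|\xi_a\|^2\geq0$.

By continuity, it is enough to prove the lemma for $\xi$ regular and $y=e^X\ast\gamma$ with $X\in\ngot_\C$. In this case $e^{-t\xi}\ast y=\exp(e^{-t\,\ad(\xi)}X)\ast\gamma$ tends to $\gamma$ as $t\to+\infty$, and the inequality follows. $\Box$

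\medskip

Let $(\tgamma,\gamma)$ be a pair, $(\txi,\xi)\in\tagot_+\times\agot_+$ and $\tu\in\tU$. For $y\in\Xgot_\gamma\cap\tu\tXgot_{\tgamma}$, Lemma \ref{lem:height} applied to $G$ and to $\tG$ gives $(\xi,y)\leq(\xi,\gamma)$ and $(\tu\txi,y)\leq(\txi,\tgamma)$. Since $y\in\ggot_\C$, the sum of these inequalities is
\begin{equation}\label{eq:basic}
\big(\xi+\pi(\tu\txi),\,y\big)\leq L_{\tgamma,\gamma}(\txi,\xi)\qquad\mbox{for all }\ y\in\Xgot_\gamma\cap\tu\tXgot_{\tgamma}.
\end{equation}

If $(\txi,\xi)\in\Delta$, choose $\tu$ with $\xi+\pi(\tu\txi)=0$. When $[\Xgot_\gamma]\cdot\iota^*[\tXgot_{\tgamma}]\neq0$, the intersection in (\ref{eq:basic}) is non-empty by (I$_0$), so $L_{\tgamma,\gamma}(\txi,\xi)\geq0$. This proves the first point of Theorem \ref{theo:symmetric}.

\section{Proof of the main theorem}

It remains to prove the second point of Theorem \ref{theo:symmetric}. For $p=(\txi,\xi)\in\tagot_+\times\agot_+$, put
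$$
d(p)=\min_{\tk\in\tK}\|\xi+\pi(\tk\txi)\| .
$$
The function $d$ is continuous and its zero set is $\Delta$. We call $p$ {\em regular} when $\txi$ and $\xi$ are regular in $\tpgot$ and $\pgot$ respectively.

\subsection{Minimal pairs : infinitesimal conditions}\label{sec:minimal}

Let $p=(\txi,\xi)$ be regular. Choose $\tk\in\tK$ achieving the minimum, and set
\begin{equation}\label{eq:minimal}
\tx=\tk\txi,\qquad\gamma=-\xi-\pi(\tx),\qquad\tgamma=\tk^{-1}\gamma .
\end{equation}
Thus $\|\gamma\|=d(p)$. We call $(\tgamma,\gamma)$ a {\em minimal pair} of $p$, and we keep the notation (\ref{eq:minimal}) whenever such a pair is considered. The next lemma shows that it is indeed a pair.

\begin{lemma}\label{lem:first-order}
The element $\gamma$ commutes with $\tx$ and $\xi$. We have $(\tgamma,\gamma)\in\tagot\times\agot$ and $L_{\tgamma,\gamma}(p)=-\|\gamma\|^2$.
\end{lemma}

{\em Proof :} The first derivative vanishes at the minimum, so $0=(\gamma,[\tx,Z])=([\tx,\gamma],Z)$ for all $Z\in\tkgot$. As $[\tx,\gamma]\in\tkgot$, we get $[\tx,\gamma]=0$. Applying $\pi$ gives $[\pi(\tx),\gamma]=0$, that is $[\xi,\gamma]=0$. So $\gamma\in\pgot$ and $\tgamma\in\tpgot$ commute with the regular elements $\xi$ and $\txi$ respectively, and they lie in $\agot$ and $\tagot$. Finally $L_{\tgamma,\gamma}(p)=(\tx+\xi,\gamma)=-\|\gamma\|^2$. $\Box$

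\begin{proposition}\label{prop:splitting}
For a minimal pair we have
\begin{equation}\label{eq:splitting}
\tggot^{\gamma>0}=\ngot^{\gamma>0}\oplus\tk\big(\tngot^{\tgamma>0}\big).
\end{equation}
In particular {\rm (C)} holds.
\end{proposition}

{\em Proof :} Condition (C) follows from (\ref{eq:splitting}) by taking the trace of $\ad(\gamma)$. Fix $a>0$, and put $E=\ggot^{\gamma=a}$ and $\tE=\tggot^{\gamma=a}$, so that $\pi(\tE)=E\subset\tE$. By Lemma \ref{lem:first-order}, $\ad(\xi)$ acts on $E$ and $\ad(\tx)$ acts on $\tE$. Both actions are invertible: by regularity, $\ggot^{\xi=0}$ centralizes $\agot$ and $\tggot^{\tx=0}$ centralizes $\tk\tagot$, while $\gamma\in\agot\cap\tk\tagot$. Since $\ngot=\ggot^{\xi>0}$ and $\tk\tngot=\tggot^{\tx>0}$, we have to show that
$$
\tE=E^{\xi>0}\oplus\tE^{\tx>0}.
$$

{\em The sum is direct.} If $X$ belongs to both summands, then $X\in\ggot$ and
$$
0\leq([\xi+\tx,X],X)=([\xi+\pi(\tx),X],X)=-a\|X\|^2 .
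$$
Hence $X=0$.

{\em The sum is $\tE$.} We start with a computation. Let $x\in\tpgot$ commute with $\gamma$, let $X\in\tE$, and put $Z=X-X^{\sf T}\in\tkgot$. Then $[\gamma,Z]=a(X+X^{\sf T})$ and $[x,Z]=[x,X]+[x,X]^{\sf T}$. As $\tE$ is orthogonal to $\tE^{\sf T}=\tggot^{\gamma=-a}$, the curve $x_X(t)=e^{tZ}x$ in the orbit $\tK x$ satisfies
\begin{equation}\label{eq:derivatives}
x_X'(0)=-[x,X]-[x,X]^{\sf T},\qquad -(\gamma,x_X''(0))=([\gamma,Z],[x,Z])=2a\,([x,X],X).
\end{equation}

Now let $Y\in\tE$ be orthogonal to both summands. Then $Y\in\tE^{\tx<0}$ and $\pi(Y)\in E^{\xi<0}$. So there exist $\tX\in\tE^{\tx<0}$ and $X\in E^{\xi<0}$ with
$$
[\tx,\tX]=Y,\qquad[\xi,X]=-\pi(Y).
$$
The curve $c(t)=\xi_X(t)+\pi(\tx_{\tX}(t))$ stays in $K\xi+\pi(\tK\txi)$. By the $K$-equivariance of $\pi$, we thus have $\|c(t)\|\geq d(p)=\|c(0)\|$. Now $c(0)=-\gamma$, and $c'(0)=0$ by (\ref{eq:derivatives}). The second derivative test gives
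$$
0\leq(c(0),c''(0))=2a\,([\xi,X],X)+2a\,([\tx,\tX],\tX).
$$
The first term on the right is non-positive, and the second is negative unless $\tX=0$. Hence $\tX=0$ and $Y=0$. $\Box$

\subsection{Cohomological conditions}

\begin{proposition}\label{prop:one}
A minimal pair satisfies {\rm (B)}.
\end{proposition}

{\em Proof :} The point $\gamma=\tk\tgamma$ is a smooth point of $\Xgot_\gamma$ and of $\tk\tXgot_{\tgamma}$. By (\ref{eq:tangent}) and (\ref{eq:splitting}), their tangent spaces at $\gamma$ are complementary in $\T_\gamma\tFcal_\gamma\simeq\tggot_\C^{\gamma>0}$. Let $y$ be any point of $\Xgot_\gamma\cap\tk\tXgot_{\tgamma}$. By Lemma \ref{lem:first-order}, inequality (\ref{eq:basic}) with $\tu=\tk$ reads
$$
(\gamma,y)\geq\|\gamma\|^2 .
$$
But $\|y\|=\|\gamma\|$, because $y\in U\gamma$. So $y=\gamma$, and (I$_1$) applies. $\Box$

\subsection{Admissible elements}

Condition (A) will come from comparing two dimensions. Note that only finitely many subspaces $\sgot\subset\agot$ are of the form $\sgot_\gamma$. For such an $\sgot$ and for $\tw\in W_{\tagot}$, define the surjective linear map
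$$
\lambda_{\sgot,\tw}:\tagot\times\agot\longrightarrow\sgot,\qquad(\txi,\xi)\longmapsto-{\rm pr}_{\sgot}(\xi+\tw\txi),
$$
where ${\rm pr}_\sgot$ is the orthogonal projection.

\begin{lemma}\label{lem:linear}
If $(\tgamma,\gamma)$ is a minimal pair of $p$, then $\gamma=\lambda_{\sgot_\gamma,\tw}(p)$ for some $\tw\in W_{\tagot}$.
\end{lemma}

{\em Proof :} Write $\tx=-\xi-\gamma+q$ with $q\in\qgot$. By Lemma \ref{lem:first-order}, $q$ commutes with $\gamma$, so it only involves weights of $\agot$ that vanish on $\gamma$. Hence every $\beta\in\sgot_\gamma$ commutes with $q$, and therefore with $\tx$. As $\txi$ is regular, we get $\tk^{-1}\beta\in\tK\beta\cap\tagot=W_{\tagot}\beta$. A real vector space is not a finite union of proper subspaces, so a single $\tw$ satisfies $\tk^{-1}\beta=\tw^{-1}\beta$ for all $\beta\in\sgot_\gamma$. Then $(\gamma,\beta)=-(\xi+\tx,\beta)=-(\xi+\tw\txi,\beta)$ for all $\beta\in\sgot_\gamma$. Since $\gamma\in\sgot_\gamma$, the lemma follows. $\Box$

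\begin{lemma}\label{lem:dimension}
The set of regular points of $\Delta$ is not contained in a finite union of linear subspaces of $\tagot\times\agot$ of codimension greater than $\dim\zgot$.
\end{lemma}

{\em Proof :} Define ${\rm s}:\pgot\to\agot_+$ by ${\rm s}(k\xi)=\xi$ for $k\in K$, $\xi\in\agot_+$. The orthogonal decomposition $\pgot=\agot\oplus[\kgot,\xi]$ shows that the regular elements form an open set on which ${\rm s}$ is smooth. It also shows that, for $\beta\in\agot$, the gradient of $({\rm s}(\cdot),\beta)$ at a regular element $k\xi$ is $k\beta$. The same holds for $\tilde{\rm s}:\tpgot\to\tagot_+$. The map
$$
\Theta:\tpgot\longrightarrow\tagot\times\agot,\qquad\Theta(y)=\big(\tilde{\rm s}(y),{\rm s}(-\pi(y))\big),
$$
takes its values in $\Delta$.

Take a regular $y\in\tpgot$. After conjugation by $K$, we have $y=-\xi+q$ with $\xi\in\agot_+$ and $q\in\qgot\cap\tpgot$. After a small perturbation, we may also assume that $\xi$ is regular and that $q$ has a non-zero component in each $\qgot_\alpha$, $\alpha\in\Sigma(\tggot/\ggot)$. The last property is generic because $X+X^{\sf T}\in\qgot\cap\tpgot$ has $\alpha$-component $X$ for any $X\in\qgot_\alpha$. Write $y=\tk\txi$ with $\txi\in\tagot_+$.

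Let $(\tbeta,\beta)\in\tagot\times\agot$ be orthogonal to the image of the differential of $\Theta$ at $y$. By the gradient formula, this means that $\tk\tbeta-\beta=0$. So $\beta$ determines $\tbeta$, and $\beta$ commutes with $y$, hence with $q$. The choice of $q$ forces $\beta\in\zgot$. The image of the differential thus has codimension at most $\dim\zgot$. Restricting $\Theta$ to a small disc through $y$ complementary to the kernel, we obtain a submanifold of codimension at most $\dim\zgot$ made of regular points of $\Delta$. Finitely many subspaces of smaller dimension cannot cover it. $\Box$

\medskip

Rationality is obtained by approximation.

\begin{lemma}\label{lem:rational}
A minimal pair $(\tgamma,\gamma)$ is a limit of pairs $(\tk^{-1}\beta,\beta)$, with $\beta$ rational and $\sgot_\beta=\sgot_\gamma$, which satisfy {\rm (\ref{eq:splitting})}, {\rm (B)} and {\rm (C)}.
\end{lemma}

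{\em Proof :} The closure of $\exp(i\agot)$ in $U$ is a torus on which $\sigma$ acts by inversion. Its Lie algebra is thus an abelian subspace of $i\pgot$, equal to $i\agot$ by maximality. So the matrices of $\agot$ with integer eigenvalues form a lattice spanning $\agot$, and the weights of $\agot$ in $\tggot$ are integral on it. Hence rational elements are dense in the common kernel $\cgot$ of those weights of $\agot$ in $\tggot$ that vanish on $\gamma$.

Let $\beta\in\cgot$ be rational and close enough to $\gamma$ that every weight of $\agot$ in $\tggot$ has the same sign ($+$, $-$ or $0$) on $\beta$ and on $\gamma$. Then $\sgot_\beta=\sgot_\gamma$, and $\beta$ commutes with $\tx$, so $\tk^{-1}\beta\in\tagot$. The two pairs give the same three spaces in (\ref{eq:splitting}), and taking the trace of $\ad(\beta)$ gives (C). They also give the same parabolic subgroups $\Pbb_\beta=\Pbb_\gamma$ and $\tPbb_\beta=\tPbb_\gamma$, and the same Schubert varieties $\overline{\B[e]}$ and $\overline{\tB[\tk^{-1}]}$. So (B) follows from Proposition \ref{prop:one}. $\Box$

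\subsection{Conclusion}\label{sec:conclusion}

Let $p\in\tagot_+\times\agot_+$ be outside $\Delta$. When $\dim\sgot\geq\dim\zgot+2$, the subspace $\ker\lambda_{\sgot,\tw}+\R p$ has codimension greater than $\dim\zgot$. Lemma \ref{lem:dimension} provides a regular point $p_0\in\Delta$ lying in none of these finitely many subspaces. Put $p_t=(1-t)p_0+tp$. For $0\leq t<1$, the point $p_t$ is regular and
\begin{equation}\label{eq:generic}
\lambda_{\sgot,\tw}(p_t)=0\quad\Longrightarrow\quad\dim\sgot\leq\dim\zgot+1 .
\end{equation}

Let $\tau<1$ be the largest $t\in[0,1]$ with $d(p_t)=0$. For $\tau<t<1$, choose a minimal pair $(\tgamma_t,\gamma_t)$ of $p_t$. By Lemma \ref{lem:linear} and finiteness, there are $\sgot$ and $\tw$ such that
$$
\sgot_{\gamma_t}=\sgot\qquad\mbox{and}\qquad\gamma_t=\lambda_{\sgot,\tw}(p_t)
$$
for all $t$ in a sequence decreasing to $\tau$. Since $\|\gamma_t\|=d(p_t)$ tends to $0$, we get $\lambda_{\sgot,\tw}(p_\tau)=0$. By (\ref{eq:generic}), the pairs of this sequence satisfy (A).

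Fix one of them, and let $L=L_{\tgamma_t,\gamma_t}$. Proposition \ref{prop:one} and the first point of Theorem \ref{theo:symmetric} give $L(p_0)\geq0$. Lemma \ref{lem:first-order} gives
$$
(1-t)L(p_0)+tL(p)=L(p_t)=-d(p_t)^2<0 .
$$
Hence $L(p)<0$. By Lemma \ref{lem:rational}, this strict inequality still holds for a nearby pair with rational second component that satisfies (A), (B) and (C). Theorems \ref{theo:symmetric} and \ref{theo:main} are proved. $\Box$

\begin{remark}\label{rem:OSS}
{\rm Theorem \ref{theo:main} shows that $\Pi_\pgot(\tK,K)$ is convex. Moreover (\ref{eq:basic}) is valid for every $\tu\in\tU$, so the inequalities hold as soon as $U\xi\subset\pi(\tU\txi)$. For $(\txi,\xi)\in\tagot_+\times\agot_+$, this inclusion is therefore equivalent to $K\xi\subset\pi(\tK\txi)$. This is the theorem of O'Shea and Sjamaar \cite{OSS} for these cones.}
\end{remark}

\subsection{Proof of Corollary \ref{coro:levi}}

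Realize $\tG=G^s$ by block diagonal matrices, with $\tagot_+=\agot_+^s$ and $\tB=\B^s$. Then $\pi$ is the averaging map, and the scalar product of the diagonal is $s$ times that of $\ggot$. We apply Theorem \ref{theo:main} to $\txi=(\xi_1,\ldots,\xi_s)$ and $\xi=\xi_0/s$. The inequalities take the stated form, and $b)$ becomes $[\Xgot_{w,\gamma}]\cdot[\Xgot_{w_1,\gamma}]\cdots[\Xgot_{w_s,\gamma}]=[pt]$. The condition of the corollary implies $b)$, so its inequalities are necessary by the first point of Theorem \ref{theo:symmetric}.

For sufficiency, we check that the pair found in \S \ref{sec:conclusion} is Levi-movable. Write it as $((w_1\gamma,\ldots,w_s\gamma),w\gamma)$ with $\gamma$ antidominant and $w,w_j$ represented in $K$, and write $\tk=(k_1,\ldots,k_s)$. The elements $l_j=w^{-1}k_jw_j$ fix $\gamma$. Relation (\ref{eq:splitting}) says that the cells $\B[w],k_1\B[w_1],\ldots,k_s\B[w_s]$ are transverse at $[w]$. Translating by $w^{-1}$, the cells $w^{-1}\B[w]$ and $l_jw_j^{-1}\B[w_j]$, $1\leq j\leq s$, are transverse at $[e]$. Transversality is a Zariski open condition and the centralizer of $\gamma$ in $U_\C$ is connected, so it also holds for generic translates. $\Box$

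\end{document}
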